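\documentclass[final]{siamltex}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}

\title{On the use of a weighted estimate to study canards of the regularized two-fold in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Kristiansen and Hogan \cite{KH} on the persistence of the singular canards of a two-fold in $\mathbb R^3$ under Sotomayor--Teixeira regularization. The original proof uses blow up, center manifolds and a transversality criterion. We instead treat a canard as the solution of a boundary value problem, which we solve with one linear estimate and the contraction principle. The same argument covers the canard of the saddle, the strong canard and the non-resonant weak canard. When the regularization function is sufficiently smooth inside the switching layer, it also shows that the weak canard has its ends on the Fenichel slow manifolds themselves. The blow up proof only places it on continuations of these manifolds.
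\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}

\section{Introduction}

A piecewise smooth dynamical system follows different smooth vector-fields on the two sides of a switching manifold $\Sigma$. Where both fields point towards $\Sigma$, or both point away from it, Filippov's convention \cite{Fil} supplies a \textit{sliding} vector-field on $\Sigma$. In $\mathbb R^3$ these stable and unstable sliding regions can meet at a \textit{two-fold}, a point where both fields are tangent to $\Sigma$. Sliding orbits may run through this point from one region to the other. They are called \textit{singular canards}, by analogy with the canards of slow-fast systems \cite{DJ,KH}.

Do such orbits survive when the discontinuity is smoothed out? The regularization of Sotomayor and Teixeira \cite{ST} produces a slow-fast system whose reduced flow is the sliding flow \cite{LST}, but normal hyperbolicity is lost at the two-fold. Kristiansen and Hogan \cite[Theorem 7.1]{KH} showed that locally unique singular canards from the stable to the unstable region nevertheless persist. They also showed that a sector of singular canards gives rise to a canard if a ratio of eigenvalues is not an integer.

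Their proof follows the treatment of folded singularities by Szmolyan and Wechselberger \cite{SW}, which is based on the blow up method \cite{KS}. The slow manifolds are continued as center manifolds in one chart and carried into a second chart. There a time-reversal symmetry and the growth of solutions of a Weber equation decide whether they intersect transversally. The later paper \cite{KH2} relies on the same construction. The method does not follow the weak canard out to the Fenichel slow manifolds \cite[section 7.5]{KH}; for the folded node this limitation is discussed in \cite[Remark 1.1]{Kri}.

How much of this machinery does the theorem need? Our aim is to prove it without charts or center manifolds. In suitable coordinates the regularized system is a perturbation of
\begin{equation}\label{model}
\epsilon u''-su'+\xi u=0,
\end{equation}
where $\xi$ is the ratio of the eigenvalues, and the slow manifolds become boundary conditions at $s=\pm\delta$. We measure $u$ against the weight $(s^2+\epsilon)^{k/2}$ with $k>\xi$. In this norm the linear problem has a uniformly bounded inverse and the perturbation has a small Lipschitz constant. One contraction then produces the canard on the whole interval, so there is nothing to match.

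Several ingredients are borrowed. The scale $\sqrt\epsilon$ and the Weber equation appear in \cite{KH}, and the role of solutions of algebraic growth is known from \cite{SW,Wec}. Equation (\ref{model}) is the model for Ackerberg--O'Malley resonance \cite{AO}, and a priori estimates for such turning point problems are given in \cite{Abr,BHK}. Proving a weighted estimate by contradiction is a standard device in gluing constructions for elliptic equations \cite{PR}. Correcting a formal solution to a true one is familiar from the theory of overstability \cite{BFSW}. The closest antecedent of our result on the weak canard is Beno\^it's construction \cite{Ben} of overstable solutions at the folded node of an analytic system.

Sections \ref{prelim}--\ref{reg} recall the setting of \cite{KH}. The theorem is stated and proved in section \ref{main}, and section \ref{concl} compares the two proofs. No result of \cite{KH} is used in the argument.

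\section{Preliminaries and problem statement}\label{prelim}

Let $X^\pm$ be $C^\infty$ vector-fields near the origin of $(x,y,z)$-space. The piecewise smooth system follows $X^\pm$ where $\pm y>0$, so that $\Sigma=\{y=0\}$. We split the fields into tangential and normal parts,
\[
Y^\pm=(X_1^\pm,X_3^\pm),\qquad N^\pm=X_2^\pm,
\]
and write $\wedge$ for the determinant of two planar vectors. We suppose that the origin is a two-fold, in the normal form of \cite[section 3]{KH}. Only two features of that form matter here. First, on $\Sigma$,
\begin{equation}\label{N}
N^+=\bigl(|b|+\OO(|x|+|z|)\bigr)z,\qquad N^-=-\bigl(|\beta|+\OO(|x|+|z|)\bigr)x,
\end{equation}
with $b\beta\ne0$. Second, $X^+(0)$ and $X^-(0)$ are not parallel, so that
\[
W=Y^+\wedge Y^-\quad\text{satisfies}\quad W(0)\ne0.
\]
Near the origin the stable sliding region is $\Sigma_{sl}^-=\{x,z<0\}$ and the unstable one is $\Sigma_{sl}^+=\{x,z>0\}$. The problem is to decide what regularization does to sliding orbits that pass from $\Sigma_{sl}^-$ to $\Sigma_{sl}^+$.

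\section{Sliding and singular canards}\label{sliding}

On $\Sigma_{sl}^\pm$ the sliding vector-field is
\begin{equation}\label{Z}
X_{sl}=\frac{Z}{N^--N^+},\qquad Z=N^-Y^+-N^+Y^-.
\end{equation}
The origin is an equilibrium of the smooth planar field $Z|_\Sigma$. As in \cite{KH}, we suppose that its eigenvalues $\lambda_-<\lambda_+$ are real, distinct and non-zero, and denote the eigenvectors by $v_\pm$.

A \textit{primary} singular canard passes from $\Sigma_{sl}^-$ to $\Sigma_{sl}^+$. It is tangent at the origin to an eigenvector $v$ that points into $\Sigma_{sl}^+$ and has a negative eigenvalue $\lambda$. We fix such a $v$. Let $\xi\lambda$ be the other eigenvalue and $\tilde v$ its eigenvector. In the coordinates $(s,u)$ defined by $(x,z)=sv+u\tilde v$ we have
\begin{equation}\label{diag}
Z|_\Sigma=\lambda\,(s,\xi u)+\OO(s^2+u^2),
\end{equation}
and by (\ref{N}) the numbers $n^\pm=\partial_sN^\pm(0)$ satisfy $n^-<0<n^+$. There are two possibilities.
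\begin{itemize}
\item $\xi<1$. The singular canard $\gamma_0$ tangent to $v$ is \textit{locally unique}. It is the stable manifold of a saddle ($\xi<0$) or the strong stable manifold of a node ($0<\xi<1$). By the (strong) stable manifold theorem \cite{HPS} it is a smooth curve $u=u_0(s)=\OO(s^2)$.
\item $\xi>1$. Then $v=v_+$ is the weak direction of a node and $\xi=\lambda_+^{-1}\lambda_-$. A whole \textit{sector} of singular canards is tangent to $v$.
\end{itemize}

\section{Regularization}\label{reg}

Let $\phi\in C^1(\mathbb R)$ satisfy $\phi(y)=\pm1$ for $\pm y\ge1$ and $\phi'>0$ on $(-1,1)$, and put $\sigma=\frac12(1+\phi)$. The regularized field \cite{ST} is $\sigma(y/\epsilon)X^++(1-\sigma(y/\epsilon))X^-$. Writing $\epsilon y$ in place of $y$ turns it into the slow-fast system
\begin{equation}\label{sf}
\begin{aligned}
(\dot x,\dot z)&=F:=\sigma(y)Y^++(1-\sigma(y))Y^-,\\
\epsilon\dot y&=G:=\sigma(y)N^++(1-\sigma(y))N^-.
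\end{aligned}
\end{equation}
From now on $Y^\pm$, $N^\pm$, $Z$ and $W$ are evaluated at $(x,\epsilon y,z)$.

For $\epsilon=0$ the equation $G=0$ defines an attracting critical manifold $S_a$ over $\Sigma_{sl}^-$ and a repelling one $S_r$ over $\Sigma_{sl}^+$. Both are given by
\begin{equation}\label{h0}
y=h_0:=\sigma^{-1}\left(\frac{N^-}{N^--N^+}\right).
\end{equation}
On them $F=X_{sl}$, and we identify singular canards with their lifts by $h_0$. As $(s,u/s)\to0$ we have $N^\pm/s\to n^\pm$, and so
\begin{equation}\label{ystar}
h_0\to y_*:=\sigma^{-1}\left(\frac{n^-}{n^--n^+}\right)\in(-1,1).
\end{equation}

Let $\mathcal U^\pm\subset\Sigma_{sl}^\pm$ be compact regions. For small $\epsilon>0$, Fenichel's theory \cite{Fen1,Fen2,HPS} provides locally invariant slow manifolds $S_{a,\epsilon}$ over $\mathcal U^-$ and $S_{r,\epsilon}$ over $\mathcal U^+$. They are $C^1$ graphs $y=h_\epsilon$ with
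\begin{equation}\label{fen}
h_\epsilon=h_0+\OO(\epsilon),\qquad h_\epsilon\to h_0\ \text{in } C^1\ \text{as }\epsilon\to0.
\end{equation}
They are not unique, and we allow any choice that satisfies (\ref{fen}). Following \cite[section 5.2]{KH}, a (primary) \textit{canard} is an orbit segment of (\ref{sf}) that begins in $S_{a,\epsilon}$ and ends in $S_{r,\epsilon}$.

\section{The two-fold singularity}\label{main}

Let $k$ be the smallest positive integer that exceeds $\xi$, and put
\[
q=y-y_*,\qquad \rho=\sqrt{s^2+\epsilon}.
\]
With $v$ and $\tilde v$ scaled as in Lemma \ref{normal} below, we define a tube and two segments by
\[
D=\{|s|\le\delta,\ |u|\le\eta\rho,\ |q|\le\eta\},\qquad I^\pm=\{s=\pm\delta,\ |u|\le2\eta\delta\}.
\]
A \textit{canard through $D$} is an orbit that runs within $D$ from $S_{a,\epsilon}\cap\{s=-\delta\}$ to $S_{r,\epsilon}\cap\{s=\delta\}$. We call it \textit{transverse} if $|u|<\eta\rho$ and $|q|<\eta$ on it, and if the two slow manifolds, carried by the flow, intersect transversally along it. A transverse canard is locally unique.

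\begin{theorem}\label{thm}
Suppose that $\xi\notin\{0,1,2,\dots\}$. There is an $\eta>0$ with the following property. Take any sufficiently small $\delta>0$, and any slow manifolds over regions $\mathcal U^\pm$ whose interiors contain $I^\pm$. Then there is an $\epsilon_0>0$ such that for $0<\epsilon\le\epsilon_0$:
\begin{itemize}
\item[\textnormal{(a)}] If $\xi<1$, there is exactly one canard $\gamma_\epsilon$ through $D$, and it is transverse. It is $\OO(\sqrt\epsilon)$-close to $\gamma_0$ in $D$, and along every compact arc of $\gamma_0$ that continues from $D$ within the interior of $\mathcal U^\pm$.
\item[\textnormal{(b)}] If $\xi>1$ and $\phi$ is $C^k$ on $(-1,1)$, there is exactly one canard $\gamma_\epsilon$ through $D$, and it is transverse. Its projection onto the $(x,z)$-plane is $\OO(\sqrt\epsilon)$-close to tangency with $v_+$ at the two-fold:
\begin{equation}\label{tangent}
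u=\OO(\epsilon),\qquad du/ds=\OO(\sqrt\epsilon)\qquad\text{at } s=0.
\end{equation}
\item[\textnormal{(c)}] If $\xi>1$ and $\phi$ is merely $C^1$, then $S_{a,\epsilon}$ and $S_{r,\epsilon}$ continue into $D$ as locally invariant surfaces that stay $\OO(\epsilon/s^2)$-close to $S_a$ and $S_r$ down to $|s|=\OO(\sqrt\epsilon)$. These surfaces have exactly one common point in $\{s=0\}$, and the orbit through it satisfies \textnormal{(\ref{tangent})}.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Part (a) is the first statement of \cite[Theorem 7.1]{KH}. The second statement is obtained there as an intersection of continued slow manifolds \cite[section 7.5]{KH}. Part (c) proves it in that sense for every $\phi$. Part (b) proves it in the literal sense, with ends on the Fenichel manifolds. It applies to every $\phi$ that is smooth inside the layer, such as those of \cite[sections 6 and 8]{KH}. We do not claim the literal form when $\phi$ is less than $C^k$ on $(-1,1)$.
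\end{remark}

\subsection{Normalized equations}

We first use $s$ as the independent variable. Primes on functions of $s$ denote $d/ds$, and the subscripts $u$ and $q$ denote partial derivatives.

\begin{lemma}\label{normal}
The vectors $v$ and $\tilde v$ can be scaled so that, near $(s,u,q,\epsilon)=0$, we have $\dot s>0$ and the orbits of \textnormal{(\ref{sf})} are the solutions of
\begin{equation}\label{ode}
u'=P=q+f,\qquad \epsilon q'=Q=sq-\xi u+g.
\end{equation}
The functions $f$ and $g$ of $(s,u,q,\epsilon)$ are as smooth as $\phi$ is near $y_*$, and
\begin{equation}\label{zero}
f(s,0,0,\epsilon)=\OO(\rho),\qquad g(s,0,0,\epsilon)=\OO(\rho^2).
\end{equation}
Uniformly for $|u|\le\rho$,
\begin{equation}\label{ell}
\ell:=\rho|f_u|+|f_q|+|g_u|+\rho^{-1}|g_q|\to0\qquad\text{as }(\rho,q)\to0,
\end{equation}
and $\ell=\OO(\rho+|q|)$ if $\phi$ is $C^2$ near $y_*$.
\end{lemma}

\begin{proof}
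We write planar vectors in $(s,u)$-components. Expanding the determinants gives
\begin{equation}\label{wedge}
F\wedge Z=-WG,\qquad F\wedge(Y^+-Y^-)=-W.
\end{equation}
At $(s,u,q,\epsilon)=0$ the vector $F$ is the limit of $X_{sl}$ along the $s$-axis. By (\ref{Z}) and (\ref{diag}) it equals $(\omega,0)$, where $\omega=\lambda/(n^--n^+)>0$. Hence $s$ can serve as time, with
\[
P=F_2/F_1,\qquad Q=G/F_1=(PZ_1-Z_2)/W,
\]
by the first identity in (\ref{wedge}). The second identity gives $P_q(0)=-\sigma'(y_*)W(0)/\omega^2$. Scale $v$ by a positive factor so that $\omega^2=-\lambda\sigma'(y_*)$, and then scale $\tilde v$ so that $W(0)=\lambda$. Then $f=P-q$ satisfies $f(0)=f_q(0)=0$.

By (\ref{diag}), $Z/W=(s+R_1,\xi u+R_2)$, where the $R_i=\OO(s^2+u^2+\epsilon)$ are smooth functions of $(s,u,\epsilon y)$. Thus
\[
g=sf+PR_1-R_2.
\]
For $|u|\le\rho$, both $R_i$ and $\partial_qR_i$ are $\OO(\rho^2)$, while $\partial_uR_i=\OO(\rho)$. This gives (\ref{zero}) and $\ell=\OO(\rho+|f_q|)$, from which the claims about $\ell$ follow.
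\end{proof}

\subsection{The linear problem}

For a function $a$ on $[-\delta,\delta]$, or on the two points $\pm\delta$, put $|a|_j=\max\rho^{-j}|a|$. For $w=(u,q)\in C^1([-\delta,\delta],\mathbb R^2)$ define
\[
\mathcal Lw=\bigl(u'-q,\ \ \epsilon q'-sq+\xi u,\ \ (sq-\xi u)|_{s=\pm\delta}\bigr).
\]
We use the norms
\[
\|w\|=|u|_k+|q|_{k-1},\qquad \|(a_1,a_2,a_3)\|=|a_1|_{k-1}+|a_2|_k+|a_3|_k.
\]

\begin{lemma}\label{linear}
There are $K,T\ge1$, depending only on $\xi$, such that for $\delta\ge T\sqrt\epsilon$ the map $\mathcal L$ is a bijection onto $C^0\times C^0\times\mathbb R^2$ and $\|w\|\le K\|\mathcal Lw\|$.
\end{lemma}

\begin{proof}
The solutions of the two differential equations form a two-dimensional affine space, on which we impose two linear conditions. So bijectivity follows from the estimate.

Write $\mathcal Lw=(a_1,a_2,a_3)$. Dividing $s$ and $u$ by $\sqrt\epsilon$ multiplies both norms by the same factor, so we may take $\epsilon=1$. The integral $\int_0^sa_1$ has $|\cdot|_k$-norm at most $|a_1|_{k-1}$. Subtracting it from $u$, we may also take $a_1=0$. Then $q=u'$ and
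\[
u''-su'+\xi u=a_2,\qquad (su'-\xi u)|_{s=\pm\delta}=a_3.
\]

\textit{The bound on $u$.} Suppose that it fails. Then there are solutions $u_n$ on intervals $[-\delta_n,\delta_n]$, with $\delta_n\to\infty$, such that $|u_n|_k=1$ and $|a_{2,n}|_k+|a_{3,n}|_k\to0$. Let $\psi=\rho^k$, so that
\[
s\psi'-\xi\psi=(k-\xi-k\rho^{-2})\psi,\qquad \psi''=\OO(\rho^{-2})\psi.
\]
After a change of sign, $u_n\le\psi$ with equality at some point $s_n$. If $s_n$ is an endpoint, then $su_n'\ge s\psi'$ there, and so $a_{3,n}/\psi\ge k-\xi-k\rho^{-2}$. Since $k>\xi$, this is impossible for large $n$. Hence $s_n$ is an interior point, at which $u_n'=\psi'$, $u_n''\le\psi''$ and therefore
\[
-a_{2,n}/\psi\ge k-\xi+\OO(\rho^{-2}).
\]
It follows that $s_n$ is bounded. Along a subsequence the points $s_n$ and the Cauchy data $(u_n,u_n')(s_n)=(\psi,\psi')(s_n)$ converge. So $u_n$ converges locally uniformly to a non-zero solution of
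\[
u''-su'+\xi u=0\quad\text{on }\mathbb R,\qquad |u|\le\psi.
\]
This solution is an entire series $\sum c_js^j$ with $(j+1)(j+2)c_{j+2}=(j-\xi)c_j$. Its even and odd parts are both bounded by $\psi$, and one of them is non-zero. As $\xi\notin\{0,1,2,\dots\}$, the series of that part does not terminate, and its coefficients with $j>\xi$ all have the same sign. It therefore outgrows every power of $s$ as $s\to+\infty$, which is a contradiction.

\textit{The bound on $q$.} By symmetry it suffices to consider $s\ge0$, where we use
\[
q(s)=e^{(s^2-\delta^2)/2}q(\delta)+\int_s^\delta e^{(s^2-r^2)/2}(\xi u-a_2)(r)\,dr.
\]
Let $M=|\xi|\,|u|_k+|a_2|_k+|a_3|_k$. Then $|\xi u-a_2|\le M\rho^k$, and the boundary condition gives $|q(\delta)|\le2M\rho(\delta)^{k-1}$. For $r=s+t$ with $t\ge0$, and $0\le j\le k$,
\[
e^{(s^2-r^2)/2}\rho(r)^j\le e^{-st-t^2/2}(1+t)^j\rho(s)^j\le Ce^{-(1+s)t}\rho(s)^j,
\]
with $C$ depending only on $k$. Since $\rho\le1+s$, we obtain $|q|\le3CM\rho^{k-1}$.
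\end{proof}

\subsection{The nonlinear problem}

Put $\theta=1/(8K)$. Choose $\eta_0\le1$ so that Lemma \ref{normal} applies, with $\ell\le\theta$, whenever $|u|\le\rho\le\eta_0$ and $|q|\le\eta_0$. In this region
\begin{equation}\label{mono}
|Q_q-s|\le\theta\rho\le\tfrac12|s|\qquad\text{if } s^2\ge\epsilon.
\end{equation}
By (\ref{ystar}) we can fix $\eta\le\eta_0/2$ so that $h_0$ is defined, and $|h_0-y_*|\le\eta_0/2$, for $0<|s|\le\eta$ and $|u|\le2\eta|s|$. Let $\delta\le\eta$ and $\epsilon\le\delta^2/T^2$. On $I^\pm$ define
\[
E_\epsilon(s,u)=Q(s,u,h_\epsilon(s,u)-y_*,\epsilon).
\]
Since $E_0=0$, (\ref{fen}) gives $E_\epsilon=\OO(\epsilon)$ and $|\partial_uE_\epsilon|\le\theta$ for small $\epsilon$.

By (\ref{mono}), $Q$ is strictly monotone in $q$ at $s=\pm\delta$. So a point at either end of $D$ lies on the slow manifold if and only if $Q=E_\epsilon$ there. Canards through $D$ are therefore the same as solutions, with graph in $D$, of
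\begin{equation}\label{bvp}
\mathcal Lw=\mathcal N(w):=\bigl(\hat f,\ \hat g,\ (\hat E_\epsilon-\hat g)|_{s=\pm\delta}\bigr).
\end{equation}
A hat means that the arguments $u$ and $q$ are replaced by the nearest points of $[-\eta\rho,\eta\rho]$ and $[-\eta,\eta]$. This cut-off changes nothing in $D$, and it defines $\mathcal N(w)$ for all continuous $w$.

The \textit{defects} of a $C^1$ function $\bar w=(\bar u,\bar q)$ are
\[
d_1=\bar u'-P(s,\bar u,\bar q,\epsilon),\qquad d_2=\epsilon\bar q'-Q(s,\bar u,\bar q,\epsilon).
\]

\begin{proposition}\label{fixed}
For small $\epsilon>0$, equation \textnormal{(\ref{bvp})} has exactly one solution $w_\epsilon=(u_\epsilon,q_\epsilon)$. If
\begin{equation}\label{inside}
|u_\epsilon|<\eta\rho,\qquad |q_\epsilon|<\eta\qquad\text{on }[-\delta,\delta],
\end{equation}
then $w_\epsilon$ is the only canard through $D$, and it is transverse. Moreover, if $\bar w$ has its graph in $D$ and $\bar q'$ is bounded uniformly in $\epsilon$, then
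\begin{equation}\label{est}
\|w_\epsilon-\bar w\|\le4K\bigl(|d_1|_{k-1}+|d_2|_k\bigr)+\OO(\epsilon),
\end{equation}
where the last term may depend on $\delta$ and on the slow manifolds.
\end{proposition}

\begin{proof}
The cut-off does not increase differences in $u$ or in $q$. So by (\ref{ell}), a change $\Delta w$ in $w$ produces changes
\[
|\Delta\hat f|\le\theta\bigl(\rho^{-1}|\Delta u|+|\Delta q|\bigr),\quad
|\Delta\hat g|\le\theta\bigl(|\Delta u|+\rho|\Delta q|\bigr),\quad
|\Delta\hat E_\epsilon|\le\theta|\Delta u|.
\]
Hence $\|\Delta\mathcal N\|\le4\theta\|\Delta w\|$. By Lemma \ref{linear}, $\mathcal L^{-1}\mathcal N$ is a contraction of $C^0([-\delta,\delta],\mathbb R^2)$ with constant $\frac12$. Its unique fixed point $w_\epsilon$ satisfies $\|w_\epsilon-\bar w\|\le2K\|\mathcal L\bar w-\mathcal N(\bar w)\|$. This gives (\ref{est}), because
\[
\mathcal L\bar w-\mathcal N(\bar w)=\bigl(d_1,\ d_2,\ (\epsilon\bar q'-E_\epsilon-d_2)|_{s=\pm\delta}\bigr).
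\]

If (\ref{inside}) holds, then $w_\epsilon$ is a canard through $D$, and any other would be a second fixed point. A solution $w$ of the variational equations that is tangent to the slow manifolds at both ends solves the linearization of (\ref{bvp}). The same bounds give $\|w\|\le\frac12\|w\|$. So $w=0$, and the intersection is transversal.
\end{proof}

\subsection{The persistence of canards}

Each part of the theorem now follows from a suitable choice of $\bar w$ in (\ref{est}).

\medskip
\textit{Proof of Theorem} \ref{thm}(a). Here $k=1$, and we take $\bar w$ to be the singular canard: $\bar u=u_0(s)$ and $\bar q=h_0(s,u_0(s))-y_*$. The quotients $N^\pm/s$ are smooth along $\gamma_0$, so by (\ref{h0}) the function $\bar q$ is $C^1$ through $s=0$, with $\bar q(0)=0$. For small $\delta$ we thus have $|\bar u|\le\eta\rho/2$ and $|\bar q|\le\eta/2$.

Since $\bar w$ solves (\ref{ode}) for $\epsilon=0$, both defects are $\OO(\epsilon)$. As $\rho\ge\sqrt\epsilon$, estimate (\ref{est}) gives
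\[
\rho^{-1}|u_\epsilon-\bar u|+|q_\epsilon-\bar q|=\OO(\sqrt\epsilon).
\]
This proves (\ref{inside}) and the closeness in $D$. Beyond $s=\pm\delta$ the canard lies on the slow manifolds, where $F=X_{sl}+\OO(\epsilon)$ by (\ref{fen}). Gronwall's inequality carries the estimate along any compact arc of $\gamma_0$ there. \hfill$\square$

\medskip
For the weak canard we take $\bar w$ to be a polynomial.

\begin{lemma}\label{poly}
Suppose that $\xi>1$ and that $\phi$ is $C^k$ near $y_*$. Then there are polynomials $\bar u(s,\epsilon)=\OO(\rho^2)$ and $\bar q(s,\epsilon)=\OO(\rho)$ with defects $d_1=\OO(\rho^{k-1})$ and $d_2=\OO(\rho^k)$.
\end{lemma}

\begin{proof}
We obtain $d_1=\OO(\rho^{n-1})$ and $d_2=\OO(\rho^n)$ by induction on $n=2,\dots,k$. For $n=2$ we can take $\bar w=0$, by (\ref{zero}). Suppose that this has been achieved for some $n<k$, and give the monomial $s^i\epsilon^j$ the weight $i+2j$. By Taylor's theorem
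\[
d_1=p_1+\OO(\rho^n),\qquad d_2=p_2+\OO(\rho^{n+1}),
\]
where $p_1$ and $p_2$ are homogeneous polynomials of weights $n-1$ and $n$. The operator $H=\epsilon\partial_s^2-s\partial_s+\xi$ satisfies
\[
H(s^i\epsilon^j)=(\xi-i)s^i\epsilon^j+i(i-1)s^{i-2}\epsilon^{j+1}.
\]
On polynomials of weight $n$ it is thus triangular with non-zero diagonal. Let $U$ be the solution of weight $n$ of $HU=sp_1-\epsilon p_1'-p_2$, and add $(U,U'+p_1)$ to $\bar w$. The linear terms of (\ref{ode}) then cancel $p_1$ and $p_2$. Since $\ell=\OO(\rho)$ when $q=\OO(\rho)$, the terms $f$ and $g$ change by only $\OO(\rho^n)$ and $\OO(\rho^{n+1})$.
\end{proof}

\medskip
\textit{Proof of Theorem} \ref{thm}(b). Take $\bar w$ from Lemma \ref{poly}. For small $\delta$ its graph lies in $D$, and $|d_1|_{k-1}+|d_2|_k\le C$ with $C$ independent of $\delta$. By (\ref{est}), $\|w_\epsilon-\bar w\|\le4KC+1$ once $\epsilon$ is small. Since $k\ge2$,
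\[
|u_\epsilon|\le C'\rho^2,\qquad |q_\epsilon|\le C'\rho,
\]
where $C'$ depends neither on $\delta$ nor on the slow manifolds. As $\rho\le2\delta$, condition (\ref{inside}) holds if $2C'\delta<\eta$. Finally $u_\epsilon'=q_\epsilon+f=\OO(\rho)$, and setting $s=0$ gives (\ref{tangent}). \hfill$\square$

\subsection{Regularization functions of low smoothness}

This subsection is needed only when $\phi$ is less than $C^k$ inside the layer. The cut-off in (\ref{bvp}) now plays the part of the cut-off used to construct a center manifold.

\medskip
\textit{Proof of Theorem} \ref{thm}(c). The differential equations in (\ref{bvp}) are
\begin{equation}\label{cut}
u'=q+\hat f,\qquad \epsilon q'=sq-\xi u+\hat g,
\end{equation}
and they are globally Lipschitz in $(u,q)$. By (\ref{mono}), the boundary condition at $s=-\delta$ defines $q$ as a Lipschitz function of $u\in\mathbb R$. The solutions of (\ref{cut}) that start on this curve sweep out a locally Lipschitz surface. Let $M_{a,\epsilon}$ be its part in $D$. It consists of orbits of (\ref{sf}) and agrees with $S_{a,\epsilon}$ at $s=-\delta$. Define $M_{r,\epsilon}$ in the same way from $s=\delta$.

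By Proposition \ref{fixed}, the intersection of these surfaces is the part of the graph of $w_\epsilon$ that lies in $D$. Take $\bar w=0$ in (\ref{est}). By (\ref{zero}) and $k\ge2$ we get $\|w_\epsilon\|=\OO(\epsilon^{1-k/2})$, and hence
\[
u_\epsilon(0)=\OO(\epsilon),\qquad q_\epsilon(0)=\OO(\sqrt\epsilon).
\]
This point lies in the interior of $D$, and $u'=q+f$ gives (\ref{tangent}).

It remains to see that $M_{a,\epsilon}$ stays close to $S_a$; the argument for $M_{r,\epsilon}$ is the same with $s$ reversed. Along any of the solutions that define $M_{a,\epsilon}$, put $m=|sq'|/(1+|q|)$. At $s=-\delta$ we have $\epsilon q'=\hat E_\epsilon$, so $m(-\delta)=\OO(1)$. For $s\le-\sqrt\epsilon$, differentiating (\ref{cut}) gives $|\epsilon q''-sq'|\le\frac12|sq'|+C(1+|q|)$ almost everywhere. Thus, where $m>0$,
\[
\frac{m'}{m}\le-\frac{|s|}{\epsilon}\left(\frac12-\frac Cm\right)+\frac m{|s|}.
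\]
Fix $C_1\ge\max(1,4C)$ that bounds $m(-\delta)$. The right-hand side is negative when $C_1\le m\le2C_1$ and $s^2>8C_1\epsilon$, so $m\le C_1$ for $s<-\sqrt{8C_1\epsilon}$. On this part of $M_{a,\epsilon}$ we therefore have $Q=\epsilon q'=\OO(\epsilon/|s|)$. On $S_a$ we have $Q=\OO(\epsilon)$, so (\ref{mono}) yields $y-h_0=\OO(\epsilon/s^2)$. \hfill$\square$

\section{Conclusions}\label{concl}

We have derived the persistence theorem of \cite{KH} from one estimate for the linear equation (\ref{model}) and one contraction. Fenichel's theory and the stable manifold theorem served only to supply the objects named in the statement. The proof needs no blow up charts, no center manifolds or discussion of their uniqueness, no time-reversal symmetry and no asymptotics of Weber functions. Nor does it distinguish between visible and invisible two-folds.

Existence, local uniqueness and transversality all come from the contraction, and the different canards correspond to different trial functions in (\ref{est}). Because that estimate holds on an interval that does not shrink with $\epsilon$, a polynomial trial function is enough to follow the weak canard all the way to the Fenichel slow manifolds when $\phi$ is sufficiently smooth.

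\begin{thebibliography}{99}

\bibitem{Abr}
L.~R. Abrahamsson.
\newblock A priori estimates for solutions of singular perturbations with a turning point.
\newblock {\em Stud. Appl. Math.}, 56:51--69, 1977.

\bibitem{AO}
R.~C. Ackerberg and R.~E. O'Malley.
\newblock Boundary layer problems exhibiting resonance.
\newblock {\em Stud. Appl. Math.}, 49:277--295, 1970.

\bibitem{Ben}
\'E.~Beno\^it.
\newblock Perturbation singuli\`ere en dimension trois: canards en un point pseudo-singulier n{\oe}ud.
\newblock {\em Bull. Soc. Math. France}, 129:91--113, 2001.

\bibitem{BFSW}
\'E.~Beno\^it, A.~Fruchard, R.~Sch\"afke, and G.~Wallet.
\newblock Solutions surstables des \'equations diff\'erentielles complexes lentes-rapides \`a point tournant.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 7:627--658, 1998.

\bibitem{BHK}
A.~E. Berger, H.~Han, and R.~B. Kellogg.
\newblock A priori estimates and analysis of a numerical method for a turning point problem.
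\newblock {\em Math. Comp.}, 42:465--492, 1984.

\bibitem{DJ}
M.~Desroches and M.~R. Jeffrey.
\newblock Canards and curvature: nonsmooth approximation by pinching.
\newblock {\em Nonlinearity}, 24:1655--1682, 2011.

\bibitem{Fen1}
N.~Fenichel.
\newblock Persistence and smoothness of invariant manifolds for flows.
\newblock {\em Indiana Univ. Math. J.}, 21:193--226, 1971.

\bibitem{Fen2}
N.~Fenichel.
\newblock Geometric singular perturbation theory for ordinary differential equations.
\newblock {\em J. Diff. Eq.}, 31:53--98, 1979.

\bibitem{Fil}
A.~F. Filippov.
\newblock {\em Differential Equations with Discontinuous Righthand Sides}.
\newblock Kluwer, 1988.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
\newblock {\em Invariant Manifolds}.
\newblock Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{Kri}
K.~Uldall Kristiansen.
\newblock On the pitchfork bifurcation of the folded node and other unbounded time-reversible connection problems in $\mathbb R^3$.
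\newblock arXiv:2003.06817, 2020.

\bibitem{KH}
K.~Uldall Kristiansen and S.~J. Hogan.
\newblock On the use of blow up to study regularizations of singularities of piecewise smooth dynamical systems in $\mathbb R^3$.
\newblock arXiv:1408.0675, 2014.

\bibitem{KH2}
K.~Uldall Kristiansen and S.~J. Hogan.
\newblock Resolution of the piecewise smooth visible-invisible two-fold singularity in $\mathbb R^3$ using regularization and blowup.
\newblock arXiv:1602.01026, 2016.

\bibitem{KS}
M.~Krupa and P.~Szmolyan.
\newblock Extending geometric singular perturbation theory to nonhyperbolic points -- fold and canard points in two dimensions.
\newblock {\em SIAM J. Math. Anal.}, 33:286--314, 2001.

\bibitem{LST}
J.~Llibre, P.~R. da~Silva, and M.~A. Teixeira.
\newblock Sliding vector fields via slow-fast systems.
\newblock {\em Bull. Belg. Math. Soc. Simon Stevin}, 15:851--869, 2008.

\bibitem{PR}
F.~Pacard and T.~Rivi\`ere.
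\newblock {\em Linear and Nonlinear Aspects of Vortices}.
\newblock Birkh\"auser, 2000.

\bibitem{ST}
J.~Sotomayor and M.~A. Teixeira.
\newblock Regularization of discontinuous vector fields.
\newblock In {\em Proceedings of the International Conference on Differential Equations, Lisboa}, pages 207--223, 1996.

\bibitem{SW}
P.~Szmolyan and M.~Wechselberger.
\newblock Canards in $\mathbb R^3$.
\newblock {\em J. Diff. Eq.}, 177:419--453, 2001.

\bibitem{Wec}
M.~Wechselberger.
\newblock Extending Melnikov theory to invariant manifolds on non-compact domains.
\newblock {\em Dyn. Syst.}, 17:215--233, 2002.

\end{thebibliography}

\end{document}
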